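\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\re}{r.e.\ }
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Orbits that Omit High Prompt Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two low$_2$ recursively enumerable sets such that any set automorphic to the first and any set automorphic to the second have complete join. Hence the orbit of an incomplete set of high prompt degree need not meet every high prompt degree. This answers a question of Cholak.
\end{abstract}

\maketitle

\section{Introduction}
Cholak, Downey and Harrington \cite{CDH} trace back to Post ``a persistent intuition that structural properties of computably enumerable sets have reflections in their degrees, and conversely.'' One tests this intuition by asking which Turing degrees occur in an orbit of $\E$, the lattice of recursively enumerable (r.e.) sets. For example, the maximal sets form an orbit \cite{Soare74}, and their degrees are exactly the high \re degrees \cite{Martin}.

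Two properties of a degree are known to help in moving a set into it. The first is highness. Every nonrecursive \re set is automorphic to a high set, by Cholak \cite{Cholak95} and Harrington and Soare \cite{HS96}, and its lattice of supersets modulo finite sets is realized in every high \re degree \cite{Cholak95}. The second is promptness. An \re degree is \emph{prompt} if it contains a promptly simple set, and \emph{tardy} otherwise. Wald \cite{Wald} showed that the orbit of a low \re set has a member below each prompt degree. Cholak asked whether the two properties together suffice for all incomplete sets.

\begin{quest}[{\cite[\S3.2]{Cholak17}}]\label{q:main}
Let $A$ be an incomplete \re set whose orbit contains a set of high prompt degree. Must the orbit contain a set of every high prompt degree?
\end{quest}

This question and its analogue for tardy degrees were proposed as a route to the cone avoidance problem of \cite{CDH}, which asks whether every incomplete \re set can be moved out of any nontrivial upper cone. Miller \cite{Miller} proved cone avoidance for low sets.

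The known restrictions on the degrees in an orbit do not decide Question~\ref{q:main}. The orbits with which Harrington and Soare \cite{HS91} realized Post's program have no member of prompt degree. Harrington's definition of the creative sets (see \cite[Chapter~XV]{Soare87}) and a related property from \cite{HS98b} force completeness, so their orbits have no incomplete member. The closest result is the theorem of Downey and Harrington \cite{DH} that no orbit meets every nonzero \re degree, which produces obstructions at high$_2$ degrees.

We answer Question~\ref{q:main} negatively, and show that no stronger hypothesis on the target degree, short of completeness, would repair it. We find two first-order properties, each satisfied by a low$_2$ set, such that $A\oplus B$ is complete whenever $A$ has the first and $B$ has the second. So there are two fixed orbits of low$_2$ sets such that \emph{every} incomplete \re degree fails to bound any member of one of them. Neither property codes the halting set by itself. The first supplies numbers that can be forced into $A$ on demand, but it may withdraw them. The second supplies a change in $B$ each time this happens.

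Section~2 defines the properties and states the results. Section~3 proves that the join is complete. Sections~4 and~5 construct the two low$_2$ sets. Section~6 shows that low$_2$ cannot be improved to low and discusses the tardy degrees.

\section{Notation and orbits}
We follow \cite{Soare87} for notation. In particular $W_e$ is the $e$th \re set, $\Phi_e$ is the $e$th Turing functional, $K$ is the halting set, and $\subseteq^*$ is inclusion modulo finite sets. A computation with use $u$ queries only numbers below $u$, and a computation seen at stage $s$ has use at most $s$. An \re set $A$ is low$_2$ exactly when $\{e:\Phi_e^A\text{ is total}\}\le_T\emptyset''$. A \emph{splitting} of $X$ is a partition of $X$ into two \re sets. The \emph{orbit} of $A$ is the set of its images under automorphisms of $\E$.

Call an \re set $C$ \emph{ample} if there is a uniformly \re sequence of pairwise disjoint finite sets $F_m$, each meeting $\overline C$. In other words, $C$ is coinfinite and not hyperhypersimple. Setting $\theta(x)=n$ for $x\in\bigcup_k F_{\langle n,k\rangle}$, we get a partial recursive function $\theta$ such that
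\begin{equation}\label{eq:ample}
\theta^{-1}(n)-C\text{ is infinite for every }n.\tag{$\ast$}
\end{equation}

\begin{definition}
An \re set $A$ is \emph{absorbing} if there is an ample $C\supseteq A$ with the following property. For every \re set $V$ such that $C-V$ is r.e., there is an \re set $U$ such that
\begin{enumerate}
\item[(A1)] $U\cap V\subseteq A$, and
\item[(A2)] $Z\subseteq^* U$ for every \re set $Z$ disjoint from $V$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:imit}
An \re set $B$ is \emph{imitative} if there are \re sets $D$ and $E$, with $B\subseteq D\subseteq E$ and $E$ ample, such that every \re set $X\subseteq D$ has a splitting $X_0,X_1$ with $X_0\subseteq B$ and the following property. For every \re set $Z$ such that $Z-E$ is infinite and $(Z\cap D)-X$ is r.e., there is an \re set $Y\subseteq Z$ such that
\begin{enumerate}
\item[(B1)] $Y-D$ is not r.e., and
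\item[(B2)] $Y\cap B=Y\cap X=Y\cap X_0$.
\end{enumerate}
\end{definition}

Clauses (B1) and (B2) are modelled on Harrington's definition of the creative sets. Using a splitting with one half inside the set to express a prompt response goes back to Maass, Shore and Stob \cite{MSS}.

Both properties are first-order in $\E$, and hence invariant under automorphisms. Indeed, an \re set is finite if and only if all its \re subsets are complemented. By Lachlan \cite{Lachlan}, an \re set is ample if and only if its \re supersets do not form a Boolean algebra.

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If $A$ is absorbing and $B$ is imitative, then $K\le_T A\oplus B$.
\item There is a low$_2$ absorbing set.
\item There is a low$_2$ imitative set.
\end{enumerate}
\end{thm}

Before proving the theorem we draw its consequences.

\begin{cor}\label{cor:classes}
The degrees of the absorbing sets and the degrees of the imitative sets form two upward closed classes of \re degrees. Each contains a low$_2$ degree, and their intersection is $\{\mathbf 0'\}$.
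\end{cor}
\begin{proof}
Only upward closure needs proof. Let $W$ be an \re set. If $A$ is absorbing via $C$, then $A\oplus W$ is absorbing via $C\oplus\omega$. For if $(C\oplus\omega)-(V'\oplus V'')$ is r.e., then so are $C-V'$ and $\overline{V''}$, and we take $U'\oplus\overline{V''}$, where $U'$ works for $V'$.

If $B$ is imitative via $D$ and $E$, then $B\oplus W$ is imitative via $D\oplus\omega$ and $E\oplus\omega$. Split $X'\oplus X''$ into $X'_0\oplus\emptyset$ and $X'_1\oplus X''$. Given $Z'\oplus Z''$, take $Y'\oplus\emptyset$, where $Y'$ works for $X'$ and $Z'$.
\end{proof}

\begin{cor}\label{cor:answer}
There are incomplete \re sets $A$ and $B$, both of high prompt degree, such that no incomplete \re degree bounds both a member of the orbit of $A$ and a member of the orbit of $B$. In particular the orbit of $A$ has no member recursive in $B$, and the answer to Question~\ref{q:main} is no.
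\end{cor}
\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}, it is enough to show that every \re degree $\mathbf a<\mathbf 0'$ lies below an incomplete high prompt degree. The prompt degrees are closed upwards, include a low degree $\mathbf l$, and are exactly the \re degrees that join some low \re degree to $\mathbf 0'$ \cite{AJSS}. Let $\mathbf a_1=\mathbf a$ if $\mathbf a$ is prompt, and $\mathbf a_1=\mathbf a\vee\mathbf l$ otherwise. Then $\mathbf a_1$ is prompt and incomplete. Robinson's jump interpolation theorem \cite{Robinson} gives a high \re degree $\mathbf h$ with $\mathbf a_1<\mathbf h<\mathbf 0'$.
\end{proof}

\section{The join}
Here we prove Theorem~\ref{thm:main}(1). Let $A$ be absorbing via $C$, and let $B$ be imitative via $D$ and $E$. Let $\theta$ and $\eta$ satisfy \eqref{eq:ample} for $C$ and $E$, respectively. We show that $\overline K$ is \re in $A\oplus B$.

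\subsection*{Dynamics of the construction}
We assert that $n\notin K$ by declaring a pair $(y,x)$. The assertion stands as long as $y\notin A$ and $x\notin B$. If $n$ enters $K$, we cancel it by putting $y$ into a set $V$, so that (A1) sends $y$ into $A$.

The difficulty is that $y$ may enter $C$ first. To keep $C-V$ r.e., we must then decide whether $y\in V$. If we always say yes, we lose the supply of numbers given by (A2). So we first try to cancel the pair by putting $x$ into a set $X$. The splitting of $X$ tells us in finite time whether this has worked.

We do not know indices for $X_1$, $U$ and $Y$ in advance, so we try all possibilities.

\subsection*{Construction}
We enumerate one set $X\subseteq D$ and a sequence of sets $V_a$. There is a \emph{worker} $w=(a,b,n,i)$ for every quadruple. It is concerned with whether $n\in K$, and it guesses that $X_1=W_a$, $U=W_b$ and $Y=W_i$. Put
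\[P_w=\theta^{-1}(\langle a,b,n,i\rangle),\qquad Z_{a,b,n}=\eta^{-1}(\langle a,b,n\rangle).\]
The workers run in parallel, each starting at step (1) of the following program.
\begin{enumerate}
\item Wait to be handed a number $x$.
\item Wait until some number has appeared in $P_w\cap W_b$ but not in $C$. Choose the least such number $y$, and \emph{declare} the pair $(y,x)$.
\item Wait until one of the following is seen, and act on the first that applies.
\begin{enumerate}
\item $n\in K$. Put $y$ into $V_a$ and halt.
\item $x\in B$. Halt.
\item $y\in C$. Put $x$ into $X$ and go to step (4).
\end{enumerate}
\item Wait until $x$ appears in $B\cup W_a$. If it has appeared in $B$, return to step (1). Otherwise put $y$ into $V_a$ and halt.
\end{enumerate}
A worker \emph{releases} its numbers $x$ and $y$ when it halts or returns to step (1).

A number $x$ can be handed out only at the stage $s$ at which it enters $D$. Suppose $\eta(x)$ has converged to $\langle a,b,n\rangle$ by then. We hand $x$ to the worker $(a,b,n,i)$ with the least $i\le s$ such that $x\in W_{i,s}$ and the worker is at step (1), if there is one.

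\subsection*{Verification}
Let $X_0,X_1$ be the splitting of $X$ given by Definition~\ref{def:imit}, and fix $a$ with $W_a=X_1$. Since $X\subseteq B\cup W_a$, no worker with first coordinate $a$ waits forever at step (4).

\begin{lemma}
The set $C-V_a$ is r.e.
\end{lemma}
\begin{proof}
Once $y$ appears in $C$, no worker chooses it again. If a worker with first coordinate $a$ has $y$ at that time, it passes through steps (3) and (4) in finite time and releases $y$. After that $y$ cannot enter $V_a$. So membership in $V_a$ can be decided effectively for members of $C$.
\end{proof}

Fix $b$ such that $U=W_b$ satisfies (A1) and (A2) for $V=V_a$. Call the workers $(a,b,n,i)$, for $i\in\omega$, the \emph{$n$-workers}. Say that a declared pair $(y,x)$ \emph{survives} if $y\notin A$ and $x\notin B$.

\begin{lemma}\label{lem:in}
If $n\in K$, then no pair declared by an $n$-worker survives.
\end{lemma}
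\begin{proof}
The waits at steps (3) and (4) are finite. In every case either $x\in B$, or $y\in V_a\cap W_b\subseteq A$.
\end{proof}

\begin{lemma}\label{lem:out}
If $n\notin K$, then some pair declared by an $n$-worker survives.
\end{lemma}
\begin{proof}
Suppose not. Since $A\subseteq C$, no $n$-worker waits forever at step (3).

Let $w$ be an $n$-worker. Only $w$ puts members of $P_w$ into $V_a$, and it does so at most once. Thus $P_w-V_a$ is r.e., and (A2) gives $P_w\subseteq^*W_b$. By \eqref{eq:ample}, $(P_w\cap W_b)-C$ has a least element $y^*$. Hence $w$ never waits forever at step (2), and any choice it makes there at a sufficiently late stage is $y^*$. After choosing $y^*$ it cannot reach step (4), so it cannot return to step (1). We conclude that each $n$-worker is handed only finitely many numbers, and releases all of them.

Let $Z=Z_{a,b,n}$. When a member $x$ of $Z$ enters $D$, it is handed either to an $n$-worker or to no worker. In the first case we know whether $x\in X$ once $x$ is released. In the second case $x\notin X$. So $(Z\cap D)-X$ is r.e. Also $Z-E$ is infinite by \eqref{eq:ample}. Let $Y=W_i\subseteq Z$ satisfy (B1) and (B2), and let $w=(a,b,n,i)$.

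Every number handed to $w$ lies in $Y$, and it follows that $w$ never halts. Case (3a) does not arise because $n\notin K$. Halting in case (3b) would leave $x$ in $(Y\cap B)-X$, contrary to (B2). At step (4) we have $x\in Y\cap X\subseteq X_0$, so $x\notin W_a$. Therefore $w$ is at step (1) from some stage on.

Let $Y'$ be the \re set of all $x$ for which there is a stage at which $x$ has appeared in $W_i$, $\eta(x)$ has converged, and $x$ has not appeared in $D$. Then $Y'-D=Y-D$. This set is not r.e., so $Y'\cap D$ is infinite. Almost every member of $Y'\cap D$ could be handed to $w$ on entering $D$, and so is handed to some worker $(a,b,n,i')$ with $i'\le i$. But these workers receive only finitely many numbers in all.
\end{proof}

The pairs declared by $n$-workers can be enumerated uniformly in $n$. By Lemmas~\ref{lem:in} and~\ref{lem:out}, $\overline K$ is \re in $A\oplus B$, and so $K\le_TA\oplus B$.

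\section{An absorbing set}
Next we prove Theorem~\ref{thm:main}(2) by enumerating sets $A\subseteq C$.

\subsection*{Requirements}
Let $(V_e,L_e)$ be an effective list of all pairs of disjoint \re sets. We make $C$ ample and meet the following requirements.
\begin{align*}
S_e&:\ \text{if }L_e=C-V_e\text{, then some \re set $U$ satisfies (A1) and (A2) for }V_e.\\
N_e&:\ \text{the true path decides whether }\Phi^A_e\text{ is total}.
\end{align*}

\subsection*{Priority tree}
The tree is $2^{<\omega}$. Nodes of length $2e$ work for $S_e$, and nodes of length $2e+1$ for $N_e$. We write $\alpha0$ and $\alpha1$ for the successors of $\alpha$. A node $\alpha$ is \emph{left} of $\beta$, and $\beta$ is \emph{right} of $\alpha$, if $\gamma0\subseteq\alpha$ and $\gamma1\subseteq\beta$ for some $\gamma$.

At stage $s$ we \emph{visit} nodes, starting from the root. When $\alpha$ is visited, all nodes right of $\alpha$ are immediately \emph{initialized}, which deletes everything they own. If $|\alpha|<s$, then $\alpha$ acts, and if it takes an outcome $o$ we visit $\alpha o$ next. The \emph{true path} is the leftmost path all of whose nodes are visited infinitely often. It is recursive in $\emptyset''$.

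\subsection*{Convention}
A number is \emph{live} if it has been born and has not yet entered $C$. The number $s$ is \emph{born} at the start of stage $s$, and its \emph{rank} is the least $m$ that is not the rank of another live number. So at any time at most one live number has a given rank.

An $S$-node owns \emph{slots} and an $N$-node owns \emph{guards}. The \emph{index} of a slot or guard is the stage at which it was created, so only finitely many have any given index. A slot is assigned to a set $W_i$ and \emph{holds} finitely many numbers. A number that enters $A$ is removed from every slot.

A guard of an $N_e$-node is assigned to an argument $n$. It is either \emph{unset}, or \emph{set} with the use $u$ of a computation $\Phi_e^A(n)$. In the second case it becomes unset as soon as a number below $u$ enters $A$.

\subsection*{Dynamics of the construction}
A slot for $W_i$ collects members of $W_i$ for $U$, expecting that $W_i\cap V=\emptyset$. If this proves false, the slot puts everything it holds into $A$ and is deleted. Thus each slot changes $A$ at most once, but there are infinitely many slots.

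A guard clears the younger slots off its computation by putting their numbers into $C$. This forces each such number into $V$ or $L$, and those in $L$ are harmless. The guard may fail infinitely often, and we must still keep $C$ ample. So it removes numbers one at a time, in decreasing order of rank. Once it has reached rank $m$, only a slot of index at most $m$ can spoil the attempt.

\subsection*{Strategy for $S_e$}
Let $\sigma$ act at stage $s$, and write $V,L$ for $V_e,L_e$. If a slot of $\sigma$ holds a number that is in $C$ but not in $V_s\cup L_s$, take outcome $1$. Otherwise carry out the following steps and take outcome $0$.
\begin{enumerate}
\item[(S1)] While some slot of $\sigma$ holds a member of $V_s$, \emph{fire} such a slot. That is, let $j$ be its index and $x$ the least number it holds. Put every born number $y\ge x$ of rank at least $j$ into $A$ and $C$, and delete the slot.
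\item[(S2)] Remove all members of $L_s$ from the slots of $\sigma$.
\item[(S3)] Create a slot for $W_i$, where $i$ is least such that no slot for $W_i$ has been created by $\sigma$ since it was last initialized.
\item[(S4)] Each slot of $\sigma$, say of index $j$ and assigned to $W_i$, \emph{takes} (and now holds) every live member of $W_{i,s}$ of rank at least $j$.
\end{enumerate}

\subsection*{Strategy for $N_e$}
Let $\nu$ act. If $\nu$ has no unset guard, create an unset guard for the least argument that has none, and take outcome $0$. Otherwise let $g$ be the oldest unset guard of $\nu$, with index $k$ and argument $n$. Follow the first case that applies.
\begin{enumerate}
\item[(N1)] $\Phi_e^A(n)$ currently diverges, or its computation is not the one that $g$ last noted. Let $g$ \emph{note} the current computation, if there is one, and take outcome $1$.
\item[(N2)] The computation has use $u$, and some live number below $u$ has rank greater than $k$. Then $g$ \emph{calls} the one of largest rank, by putting it into $C$. End the stage.
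\item[(N3)] Otherwise, set $g$ with the use of the computation, initialize all nodes extending $\nu1$, and end the stage.
\end{enumerate}

\subsection*{Verification}
We begin with two observations about an $N$-node $\nu$ and an $S$-node $\sigma$.

First, if $\sigma0\subseteq\nu$, then every number held by a slot of $\sigma$ is live when $\nu$ begins to act. This is true just after $\sigma$ acts. Between then and the action of $\nu$, a number can enter $C$ only by also entering $A$.

Second, suppose that $\nu$ has a guard of index $k$ and $\sigma$ has a slot of index greater than $k$. Then $\sigma0$ was visited after the guard was created, so $\sigma0$ is not left of $\nu$. Therefore
\begin{equation}\label{eq:pos}
\sigma0\subseteq\nu,\quad\text{or}\quad\sigma\text{ is right of }\nu,\quad\text{or}\quad\sigma\supseteq\nu1,\quad\text{or}\quad\sigma\supseteq\nu0.\tag{$\dagger$}
\end{equation}

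\begin{lemma}\label{lem:guard}
Let $g$ be a guard of $\nu$ with index $k$. The following hold as long as $g$ exists.
\begin{enumerate}
\item[(a)] While $g$ is unset, all slots of index greater than $k$ owned by nodes extending $\nu0$ are empty.
\item[(b)] While $g$ is set with use $u$, every live number of rank greater than $k$, and every number held by a slot of index greater than $k$, is at least $u$.
\item[(c)] Only the firing of a slot of index at most $k$ can change $g$ from set to unset.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the steps of the construction. At stage $k$ no slot has index greater than $k$, and after that stage $\nu0$ is not visited until $g$ has been set. So (a) holds at first.

Suppose that (N3) sets $g$ with use $u$. As (N2) did not apply, the live numbers of rank greater than $k$ are at least $u$. Consider a slot of index greater than $k$, and its owner $\sigma$. In the first case of \eqref{eq:pos} the slot holds only live numbers of rank greater than $k$. In the second and third cases $\sigma$ has just been initialized. In the fourth the slot is empty by (a). So (b) holds at this point. It remains true while $g$ is set, since numbers born later exceed $u$, and slots of index greater than $k$ take only live numbers of rank greater than $k$.

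Suppose that $g$ becomes unset through the firing of a slot with index $j$ and least number $x$. Then $x<u$, so $j\le k$ by (b). This proves (c). All the numbers mentioned in (b) are greater than $x$ and have rank greater than $j$, so they all enter $A$. Thus the slots of index greater than $k$ are emptied, and there is nothing for them to take during the rest of the stage. After this stage $\nu0$ is not visited until $g$ has been set again. So (a) holds.
\end{proof}

\begin{lemma}\label{lem:calls}
Each guard calls only finitely many numbers of any given rank.
\end{lemma}
\begin{proof}
Let $g$ be a guard of $\nu$ with index $k$, and let $m>k$. Suppose that $g$ calls a number of rank $m$ at a stage $s$ later than every firing of a slot of index at most $m$. Let $u$ be the use of its computation. After the call, no live number below $u$ has rank $m$ or more. We claim that no number below $u$ subsequently enters $A$ while $g$ exists. Then the computation persists, and $g$ never again calls a number of rank $m$.

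Suppose the claim first fails at stage $t>s$, through the firing of a slot of $\sigma$ that holds some $x<u$. The index of the slot is greater than $m$, and so is the rank of $x$. By the choice made in (N2), $x$ was not live when $\nu$ acted at stage $s$. Slots take only live numbers, so this slot already held $x$ then, and has held it ever since.

This excludes the first two cases of \eqref{eq:pos}. Hence $\sigma$ extends $\nu$, and $\nu$ takes an outcome at stage $t$. By Lemma~\ref{lem:guard}(c), the guards of $\nu$ older than $g$ stay set after stage $s$. The computation noted by $g$ stays intact until the firing. So $\nu$ cannot take an outcome in this period without first setting $g$ with use $u$. But then the slot holding $x<u$ contradicts Lemma~\ref{lem:guard}(b).
\end{proof}

\begin{lemma}\label{lem:ranks}
For every $m$, the set of numbers of rank $m$ is finite and meets $\overline C$. Hence $C$ is ample.
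\end{lemma}
\begin{proof}
A number of rank $m$ enters $C$ only when a slot of index at most $m$ fires, or when a guard of index less than $m$ calls it. By Lemma~\ref{lem:calls} there are finitely many such events. A new number receives rank $m$ only after the previous one has entered $C$, so finitely many numbers have rank $m$.

By induction, from some stage on every smaller rank belongs to a permanently live number. From then on, if no live number has rank $m$, the next number born receives it. So there is a last number of rank $m$, and it stays out of $C$.
\end{proof}

\begin{lemma}
The true path is infinite, and each node on it is initialized finitely often. The $N_e$-node on the true path has true outcome $0$ if and only if $\Phi_e^A$ is total. Hence $A$ is low$_2$.
\end{lemma}
\begin{proof}
Suppose that $\alpha$ is visited infinitely often and initialized finitely often, and work after its last initialization. Then $\alpha0$ is never initialized, and $\alpha1$ is initialized only when $\alpha$ takes outcome $0$ or follows (N3). An $S$-node takes an outcome whenever it acts, so we may assume that $\alpha$ is an $N_e$-node. By Lemma~\ref{lem:guard}(c), each of its guards changes status finitely often.

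If $\alpha$ takes outcome $0$ infinitely often, then every argument receives a guard, and this guard is eventually set for good. So $\Phi_e^A$ is total.

Otherwise $\alpha$ has finitely many guards. From some stage on it always attends to the same guard $g$, with argument $n$ say, and never follows (N3). A computation with use $u$ accounts for at most $u$ calls. So $\alpha$ follows (N1), and takes outcome $1$, infinitely often. This also shows that $\Phi_e^A(n)$ diverges, for otherwise $g$ would note the final computation and (N1) would cease to apply.
\end{proof}

\begin{lemma}
Each $S_e$ is met. Hence $A$ is absorbing.
\end{lemma}
\begin{proof}
Suppose $L=C-V$, where $(V,L)=(V_e,L_e)$. Let $\sigma$ be the $S_e$-node on the true path, and work after its last initialization. While $\sigma$ takes outcome $1$, its slots take no new numbers. Each of the finitely many numbers they hold either stays out of $C$ or appears in $V\cup L$. So $\sigma$ takes outcome $0$ infinitely often.

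Let $U$ consist of $L$ together with all numbers taken by slots of $\sigma$. If $y\in U\cap V$, then $y\notin L$, so $y$ is taken by a slot and can leave it only by entering $A$. It cannot stay there forever, because of (S1). This gives (A1).

Let $Z=W_i$ be disjoint from $V$. The slot for $W_i$ never fires. If its index is $j$, it takes every member of $Z-C$ of rank at least $j$. By Lemma~\ref{lem:ranks} it takes almost all of $Z-C$. Since also $Z\cap C\subseteq L$, we have (A2).
\end{proof}

\section{An imitative set}
Finally we prove Theorem~\ref{thm:main}(3) by enumerating sets $B\subseteq D\subseteq E$.

\subsection*{Requirements and priority tree}
The tree, the rules for visiting and initializing nodes, and the requirements $N_e$ are those of Section~4, with $B$ in place of $A$. A node of length $2\langle p,q,r\rangle$ now works with $X=W_p$, $Z=W_q$ and $L=W_r$. If $X\subseteq D$, $Z-E$ is infinite and $L=(Z\cap D)-X$, it must build a set $Y\subseteq Z$ satisfying (B1) and (B2). The splitting of $X$ will depend only on $p$.

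\subsection*{Convention}
An $S$-node owns \emph{tasks} and at most one \emph{pending} number. A task is assigned to a set $W_i$ and tries to ensure $Y-D\neq W_i$ by means of a \emph{witness}. An $N_e$-node owns guards. Each guard is assigned to an argument $n$ and \emph{records} computations $\Phi_e^B(n)$.

The index of a task or guard is again the stage of its creation. The \emph{bound} of a task of index $j$ is the largest use recorded so far by any guard of index less than $j$, deleted or not. It is $0$ if there is none.

\subsection*{Dynamics of the construction}
A number put into $D$ is pending until it appears in $X$ or in $L$. If it appears in $X$, we must decide at once which half of the splitting receives it, since its node may never be visited again. So, as in Chih's construction \cite{Chih}, nodes left of the current path stay active and enumerate without being visited. The resulting injury to a computation can expose it to other pending numbers. We will see that these belong to shorter nodes, so the injury is finite.

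\subsection*{Construction}
Stage $s$ has three phases.

\emph{Phase 1.} Consider in turn each node $\sigma$ that has a pending number $x$, with its sets $X$ and $L$. If $x\in X_s$, then $\sigma$ puts $x$ into $B$, and all nodes right of $\sigma0$ are initialized. If $x\in X_s\cup L_s$, then $x$ ceases to be pending.

\emph{Phase 2.} Visit nodes from the root up to length $s$. An $S$-node takes outcome $1$ if it has a pending number, and outcome $0$ otherwise. An $N_e$-node takes outcome $0$ if $\Phi_e^B(n)$ currently converges for every $n$ for which it has a guard, and outcome $1$ otherwise. When it takes outcome $0$, each of its guards records its current computation, and then a guard is created for the next argument.

\emph{Phase 3.} Each $S$-node $\sigma$ that took outcome $0$ does the following in turn.
\begin{enumerate}
\item It creates a task for $W_i$, where $i$ is least such that it has no task for $W_i$.
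\item Each of its unfinished tasks discards its witness if the witness does not exceed the task's bound.
\item Its oldest unfinished task without a witness looks for an $x\in Z_s$ that is not yet in $E$ and exceeds both the task's bound and $2\langle\sigma,c\rangle$. Here $c$ is the number of witnesses chosen at $\sigma$ so far in the whole construction. If there is such an $x$, the least one becomes the witness and enters $E$.
\item If some unfinished task for a set $W_i$ has a witness $x\in W_{i,s}$, then the oldest such task \emph{calls} $x$. The number $x$ enters $D$ and becomes pending at $\sigma$, and the task is \emph{finished}.
\end{enumerate}

\subsection*{Verification}
A number is chosen as a witness at most once, and a task makes at most one call.

\begin{lemma}\label{lem:record}
Each guard records only finitely many different computations.
\end{lemma}
\begin{proof}
Let $g$ be a guard of $\nu$ with index $k$ that records infinitely often. Then $\nu$ is not initialized after stage $k$. Only finitely many numbers are called by tasks of index at most $k$. Let $s_0<s_1<\cdots$ list the stages at which $g$ records, starting after all such numbers that ever enter $B$ have done so. From $s_0$ on, nodes extending $\nu0$ make calls only at these stages.

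Given $t$, let $t'\le t$ be least such that $g$ records the same computation at $s_{t'},\dots,s_t$. Let $F_t$ be the finite set of nodes extending $\nu0$ that have, in Phase~2 of stage $s_t$, a pending number called before stage $s_{t'}$. Put
\[\mu_t=\sum_{\sigma\in F_t}2^{|\sigma|}.\]
If the same computation is recorded at $s_t$ and $s_{t+1}$, then $F_{t+1}\subseteq F_t$. So it is enough to show that $\mu_{t+1}<\mu_t$ when the computations differ.

Let $u$ be the use recorded at $s_t$. At some stage in $(s_t,s_{t+1}]$, a node $\sigma$ put a number $x<u$ into $B$. The task that called $x$ has index greater than $k$, so its bound is at least $u$ from Phase~2 of stage $s_{t'}$ on. Hence $x$ was called before stage $s_{t'}$. It was therefore pending, and $\sigma$ was not initialized, throughout the stages from $s_{t'}$ to $s_t$.

As the task is younger than $g$, the alternatives \eqref{eq:pos} apply. The first is impossible because $x$ was pending when $\nu$ was visited at stage $s_t$. The second and third are impossible because $\sigma$ was not initialized when $\nu0$ was visited. So $\sigma\supseteq\nu0$, and $\sigma\in F_t$. Also $\sigma\notin F_{t+1}$, since $\sigma$ has no opportunity to make another call before Phase~3 of stage $s_{t+1}$.

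Now let $\tau\in F_{t+1}-F_t$. Its pending number was called at some stage $s_i$ with $t'\le i\le t$. At that stage $\tau0$ was visited while $x$ was pending at $\sigma$, and $\sigma$ was not initialized. So $\tau\ne\sigma$, $\tau$ does not extend $\sigma0$, and $\tau$ is not left of $\sigma$. Nor is $\tau$ right of $\sigma0$, or it would have lost its pending number when $x$ entered $B$. Thus $\tau$ is a proper initial segment of $\sigma$. Consequently
\[\mu_{t+1}\le\mu_t-2^{|\sigma|}+\sum_{l<|\sigma|}2^l<\mu_t.\qedhere\]
\end{proof}

\begin{lemma}
Each node on the true path is initialized finitely often, and $B$ is low$_2$.
\end{lemma}
\begin{proof}
The true path is infinite, since every node that acts takes an outcome. Let $\alpha$ lie on it. Nodes left of $\alpha$ are visited at only finitely many stages. An initialization of $\alpha$ in Phase~1 comes from a number called by some $\sigma$ with $\sigma0$ left of $\alpha$. The call was made at one of those stages, so there are finitely many such initializations.

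Let $\nu$ be the $N_e$-node on the true path. If $\Phi_e^B$ is total, then $\nu$ takes outcome $0$ infinitely often. Conversely, if it does so, then every $n$ has a guard that records infinitely often. By Lemma~\ref{lem:record} this guard records some computation infinitely often, so $\Phi_e^B(n)$ converges. Thus the true path decides totality.
\end{proof}

\begin{lemma}
The set $E$ is ample, and $B$ is imitative via $D$ and $E$.
\end{lemma}
\begin{proof}
By step (3) of Phase~3, $E$ has at most $n$ members that are at most $2n$. So each of the disjoint intervals $[3^m,2\cdot3^m]$ meets $\overline E$.

Let $X=W_p\subseteq D$. Let $X_0$ be the set of numbers put into $B$ by nodes of length $2\langle p,q,r\rangle$, for any $q$ and $r$. Then $X_0$ is an \re subset of $X\cap B$. Given $x\in X$, find a stage $s$ such that $x\in W_{p,s}$ and $x$ entered $D$ before $s$. After Phase~1 of that stage, $x$ is not pending at any of these nodes, and its membership in $X_0$ is settled. So $X_1=X-X_0$ is r.e.

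Suppose that $Z=W_q$, that $Z-E$ is infinite, and that $(Z\cap D)-X=W_r$. Let $\sigma$ be the node of length $2\langle p,q,r\rangle$ on the true path. Let $Y\subseteq Z$ be the \re set of witnesses chosen at $\sigma$ after its last initialization.

A member of $Y$ enters $D$ only by being called at $\sigma$. It then lies in exactly one of $X$ and $W_r$. So it eventually ceases to be pending, and it enters $B$, and $X_0$, exactly if it lies in $X$. As $B$ and $X$ are subsets of $D$, this proves (B2). It also shows that $\sigma$ takes outcome $0$ infinitely often.

For (B1), consider the tasks of $\sigma$. By Lemma~\ref{lem:record} the bound of each task is eventually constant, so each task chooses finitely many witnesses. Fix the task for $W_i$, and wait until the older tasks have stopped choosing and calling. While the task lacks a witness, the count $c$ does not change, and so it finds one because $Z-E$ is infinite. Hence it has a last witness $x\in Y$. It calls $x$ if and only if $x\in W_i$. So $x\in Y-D$ if and only if $x\notin W_i$, and $Y-D\neq W_i$.
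\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Further consequences and questions}
Neither of the two low$_2$ sets can be replaced by a low set, whatever properties are used.

\begin{prop}
Let $A$ and $B$ be \re sets with $A$ low. If $\hat A\oplus B$ is complete for every $\hat A$ in the orbit of $A$, then $B$ is complete.
\end{prop}
\begin{proof}
The degree of $B$ joins a low degree to $\mathbf 0'$, so it is prompt \cite{AJSS}. By the theorem of Wald \cite{Wald} quoted in the introduction, some $\hat A$ in the orbit of $A$ is recursive in $B$. Then $B\equiv_T\hat A\oplus B$ is complete.
\end{proof}

Cholak \cite[\S3.2]{Cholak17} also asks whether an orbit that meets one high tardy degree meets all of them. We point out that a negative answer to this question already follows from published results on $n$-tardy sets, all of which have tardy degree \cite{HS96}. Let $A$ have the property $Q$ of \cite{HS91}. Every set in its orbit is high and $2$-tardy \cite{HS98a}. Cholak, Gerdes and Lange \cite{CGL} built a $3$-tardy set $T$ that is recursive in no $2$-tardy set. The tardy degrees are closed under join \cite{AJSS}, so the degree of $A\oplus T$ is high and tardy. It contains no member of the orbit of $A$.

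In that example the omitted degree lies above a member of the orbit. Cone avoidance only requires a member \emph{below} a prescribed high degree. Corollary~\ref{cor:answer} refutes even this weaker statement for prompt degrees. We do not know what happens for tardy ones.

\begin{quest}
If $A$ has tardy degree, does every high \re degree bound a member of the orbit of $A$?
\end{quest}

Our results do not decide the cone avoidance problem itself. They show that in any positive solution, the incomplete degree below which $A$ is moved has to depend on $A$. It is natural to ask how far this dependence goes.

\begin{quest}
Are there infinitely many orbits, each containing an incomplete set, such that any two sets from distinct orbits in the family have complete join?
\end{quest}

\end{document}
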